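\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{re}{Remark}
\DeclareMathOperator{\mon}{mon}
\title{Roots of monotone arithmetic circuits\\ and scalar multiplication in tropical circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that Kaltofen's factor theorem has no analogue for monotone arithmetic circuits, not even for square roots. We construct an explicit multilinear polynomial $f$ in $2n$ variables, with non-negative integer coefficients, which requires monotone circuits of size $2^{\Omega(n)}$, although $f^2$ has monotone circuits of polynomial size. More generally, for every $r\ge2$ there is a family of multilinear polynomials whose $d$-th powers, for fixed $d$, have exponential monotone complexity if $d<r$ and polynomial monotone complexity if $d\ge r$. The lower bounds depend only on Newton polytopes. It follows that one multiplication by the scalar $1/2$ can reduce the size of a tropical circuit from exponential to polynomial, which answers a question of Hertrich and Stargalla. We also give a polynomial of exponential monotone complexity whose product with $n$ linear binomials has monotone complexity $O(n^2)$.
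\end{abstract}

\noindent{\bf Keywords:} monotone arithmetic circuit, semiring complexity, factors of polynomials, Newton polytope, tropical circuit, expander graph, unique disjointness.

\noindent MSC[2020] Primary 68Q06. Secondary 68Q17, 05C48, 52B12.

\section{Introduction and statement of results}

This paper solves the factorisation problem for monotone circuits of polynomial degree: if a polynomial is easy to compute without subtraction, must the same be true of its factors with non-negative coefficients? The answer is no, and the gap is exponential already between a polynomial and its square. A monotone circuit for a multilinear polynomial $f$ can inspect each variable only once, whereas a circuit for $f^2$ can make two passes over the variables, in different orders. The two passes cannot be forced to agree, and so they create unwanted monomials. We use an error-correcting code to push these monomials into a region where the coefficients of $f^2$ are large, and there we compensate for them exactly.

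\subsection{Monotone circuits}
A monotone arithmetic circuit computes a polynomial from variables and positive scalars by additions and multiplications. Write $\mon(g)$ for the least number of gates needed for $g$. Exponential lower bounds go back to Schnorr \cite{schnorr}, Valiant \cite{valiant}, and Jerrum and Snir \cite{js}. They depend only on the set of monomials of $g$. In the other direction, Hrube\v s \cite{hrubes} showed that a computation with subtractions can be simulated monotonically after one adds a sufficiently large multiple of a polynomial containing all monomials. We shall use a localised form of his idea.

\subsection{Factors and division}
Kaltofen \cite{kaltofen} proved that, in characteristic zero, every factor of a polynomial $g$ has a general arithmetic circuit of size polynomial in the degree and the circuit size of $g$. The monotone version of this problem was taken up by Hrube\v s and Yehudayoff \cite{hy}, who used Newton polytopes to obtain lower bounds on monotone formulas that hold for all multiples of a given polynomial.

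The closest earlier separation is due to Fomin, Grigoriev and Koshevoy \cite{fgk}. They compute the generating function of directed spanning trees, which has exponential monotone complexity \cite{js}, with polynomially many additions, multiplications and divisions. Clearing denominators gives a multiple with a small monotone circuit. The resulting bound on the degree of that multiple is exponential, so this is compatible with a monotone form of Kaltofen's theorem. To our knowledge, no superpolynomial gap for monotone circuits was known for multiples of polynomial degree, or for powers.

\subsection{Tropical circuits and scalar gates}
A tropical circuit uses the operations $\max$ and $+$, and is the standard model of pure dynamic programming \cite{jukna}. If gates that multiply by a positive real scalar are also allowed, one obtains a model closely related to monotone maxout neural networks. Hertrich and Stargalla \cite{hs} proved exponential lower bounds in this larger model. They left open whether scalar gates ever give a substantial saving, or whether lower bounds for tropical circuits always carry over. Multiplication by $1/r$ is the tropical $r$-th root, so this is again a question about roots.

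\subsection{Our results}
Fix $r\ge2$. Theorem~\ref{main}, in Section~\ref{sec:main}, gives for infinitely many $n$ a multilinear polynomial $f$ of degree $n$ in $2n$ variables, with non-negative integer coefficients of size $n^{O(1)}$, such that
\begin{equation}\label{intro}
\mon(f^d)\ge 2^{\Omega(n)}\quad(1\le d<r),\qquad
\mon(f^d)\le n^{O(1)}+O(\log d)\quad(d\ge r).
\end{equation}
Throughout, implied constants depend only on $r$. For $r=2$ the polynomial is explicit. For $r\ge3$ it is built from a regular graph whose existence is known by the probabilistic method. A multilinear polynomial in $2n$ variables has monotone complexity $2^{O(n)}$, so the lower bound is best possible up to the constant in the exponent.

Theorem~\ref{tropical} is the tropical form of \eqref{intro}, and shows that a single scalar gate can save an exponential factor. Theorem~\ref{linear} gives a simpler counterexample to the factor theorem, in which the cofactor is a product of linear binomials.

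Several ingredients of our lower bound are known. The coefficients of $f$ involve the unique disjointness function $(1-\sum a_ua_v)^2$, familiar from extended formulations \cite{fmptw}. With the sum taken over the edges of an expander, it was used by de Colnet and Mengel \cite{dm} against structured monotone circuits. We combine the rectangle bound of Kaibel and Weltge \cite{kw} with a decomposition of the kind used for read-$k$-times branching programs \cite{brs}. For Boolean functions it is known that an extra reading can give a large saving \cite{thathachar,juknaread}. In that setting only the truth value has to be right, while here every coefficient must be. The exact computation of $f^d$ is the main new step.

Section~\ref{sec:prelim} sets up two standard tools, one for constructing monotone circuits and one for decomposing them. Section~\ref{sec:graphs} introduces the graphs and codes, and proves the lower bound. In Section~\ref{sec:main} we define $f$ and prove \eqref{intro}. Section~\ref{sec:trop} recalls the passage between tropical and monotone circuits. Section~\ref{sec:div} contains Theorems~\ref{tropical} and~\ref{linear}.

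\section{Monotone circuits, automata and boxes}\label{sec:prelim}

\subsection{Words and automata}
A \emph{monotone circuit} is a directed acyclic graph whose inputs are variables or positive real numbers, and whose gates add or multiply two earlier values. Its \emph{size} is the number of gates. Our lower bounds allow real scalars, and our constructions use only positive integers.

Let $V$ be a set with $n\ge2$ elements, and take two variables $x_{v,0},x_{v,1}$ for each $v\in V$. A \emph{word} is an element $a\in\{0,1\}^V$. Words are added modulo $2$, and
\[
x^a=\prod_{v\in V}x_{v,a_v}.
\]

More generally, let $\Sigma$ be an alphabet of bounded size, and order $V$ as $v_1,\dots,v_n$. An \emph{automaton} has a finite set of states, an initial state, and a transition map for each position. It reads $\alpha\in\Sigma^V$ in the order $\alpha_{v_1},\dots,\alpha_{v_n}$. A function on $\Sigma^V$ is \emph{readable} in this order if it is determined by the final state of an automaton with $n^{O(1)}$ states. By running automata in parallel, any function of a bounded number of functions readable in one order is readable in that order.

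\begin{lem}\label{automaton}
Let $\omega:\Sigma^V\to\mathbb Z_{\ge0}$ be determined by the final state of an automaton with $S$ states. Let $\mu_{v,c}$, for $v\in V$ and $c\in\Sigma$, be monomials of bounded degree. Then
\[
\sum_{\alpha\in\Sigma^V}\omega(\alpha)\prod_{v\in V}\mu_{v,\alpha_v}
\]
is zero or has a monotone circuit of size $O(nS)$. The same bound holds for computing simultaneously the unweighted sums over the level sets of $\omega$.
\end{lem}
\begin{proof}
Let $G_{i,p}$ be the sum of the monomials of the prefixes of length $i$ that lead to the state $p$. Then $G_{i,p'}=\sum G_{i-1,p}\,\mu_{v_i,c}$, summed over the pairs $(p,c)$ that the $i$-th transition sends to $p'$. Each layer costs $O(S)$ gates. At the end, combine the polynomials $G_{n,p}$.
\end{proof}

\subsection{Boxes}
A polynomial $g$ is \emph{$d$-balanced} if each of its monomials has degree exactly $d$ in each pair $x_{v,0},x_{v,1}$. For such a polynomial put
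\[
A(g)=\{a\in\{0,1\}^V:\ (x^a)^d\text{ occurs in }g\}.
\]
If $f$ is $1$-balanced, then $f^d$ is $d$-balanced and $A(f^d)=A(f)$.

A \emph{box} on the subsets $V_1,\dots,V_t$ of $V$ is a set of the form
\[
\{a:\ a|_{V_i}\in B_i\text{ for all }i\},\qquad B_i\subseteq\{0,1\}^{V_i}.
\]
The sets $V_i$ may overlap. The next lemma is a variant of the usual decomposition of monotone circuits \cite{valiant,js}.

\begin{lem}\label{boxes}
Let $g$ be $d$-balanced, with a monotone circuit of size $s$. Let $b\ge2$ and $t=\lfloor1+2dn/b\rfloor$. Then $A(g)$ is a union of at most $t(st)^t$ boxes. Each of them is a box on at most $t$ sets of size at most $b$, and every $v\in V$ lies in at least one and at most $d$ of these sets.
\end{lem}
\begin{proof}
A \emph{parse tree} is obtained by unfolding the circuit from its output, keeping one child of every sum and both children of every product. Since nothing cancels, the monomials of $g$ are exactly the products of the variable leaves of parse trees. In particular, each parse tree has $dn$ variable leaves.

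Cut a parse tree as follows. While the remaining tree has more than $b$ variable leaves, choose a lowest node with more than $b/2$ variable leaves below it. This node is a gate and has at most $b$ variable leaves below it. Detach its subtree, leaving a \emph{socket} labelled by that gate. We obtain $t'\le t$ pieces, each with at most $b$ variable leaves. The \emph{scheme} of the cutting records the root gate of every piece and, for every detached piece, the piece that contains its socket. At most $t(st)^t$ schemes occur.

Fix one of them. Let $M_i$ be the set of monomials of all partial parse trees having the root gate and the multiset of socket labels prescribed for piece $i$. Any choice of such partial trees can be glued into a parse tree. Hence all monomials in the product $M_1\cdots M_{t'}$ occur in $g$. Conversely, each monomial of $g$ lies in the product belonging to some scheme.

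Since $g$ is $d$-balanced, all monomials in $M_i$ have the same degree $d_i(v)$ in the pair $x_{v,0},x_{v,1}$, and $\sum_i d_i(v)=d$. The sets $V_i=\{v:d_i(v)>0\}$ have the stated properties. Finally, $(x^a)^d\in M_1\cdots M_{t'}$ if and only if $\prod_{v\in V_i}x_{v,a_v}^{d_i(v)}\in M_i$ for every $i$. This condition defines a box.
\end{proof}

\section{Independent sets in expanders and codes}\label{sec:graphs}

\subsection{Definitions and properties}
For a set $S$ of vertices of a graph, $e(S)$ denotes the number of edges with both ends in $S$.

\begin{lem}\label{graphs}
For every $r\ge2$ there are constants $D\ge3$ and $\theta,\eta>0$, and simple $D$-regular graphs $\Gamma=(U,E)$ with arbitrarily large $m=|U|$, such that

$(a)$ $E=E_1\sqcup\dots\sqcup E_r$, where each $E_i$ has maximum degree at most $2$;

$(b)$ $(r-1)\,e(S)\le(D/2-\eta)|S|$ whenever $|S|\le\theta m$.

\noindent For $r=2$ the graphs can be chosen explicitly.
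\end{lem}
\begin{proof}
For $r=2$, take an explicit family of cubic expanders, such as those of Morgenstern \cite{morgenstern}. There is a constant $\kappa>0$ such that at least $\kappa|S|$ edges leave every set $S$ with $|S|\le m/2$. Thus $e(S)\le(3/2-\kappa/2)|S|$. By Vizing's theorem, $E$ is a union of four matchings, which we group in pairs.

For $r\ge3$, take $D=2r$. For every $\delta>0$ there is $\theta>0$ such that, in almost every $D$-regular graph on $m$ vertices, at least $(D-2-\delta)|S|$ edges leave every set $S$ with $|S|\le\theta m$ \cite[Theorem~4.16]{hlw}. With $\delta=1/r$ this gives $e(S)\le(1+\frac1{2r})|S|$, and $(b)$ holds with $\eta=1/2$. Part $(a)$ is Petersen's theorem that a $2r$-regular graph splits into $r$ spanning $2$-regular subgraphs.
\end{proof}

From now on $\Gamma$ is one of these graphs, and $m$ is sufficiently large. Add a set $R$ of $\rho=O(\log m)$ isolated vertices, and put $V=U\sqcup R$ and $n=m+\rho\le2m$. For a word $a$ let
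\[
q_i(a)=\sum_{uv\in E_i}a_ua_v,\qquad q(a)=q_1(a)+\dots+q_r(a),
\]
where the sums are taken in $\mathbb Z$. These numbers depend only on $a|_U$, and $q(a)=0$ means that $a|_U$ is an independent set of $\Gamma$.

Choose vectors $\sigma_v\in\mathbb F_2^\rho$, $v\in V$, so that those with $v\in R$ form the standard basis. The \emph{syndrome} of a word and the \emph{code} are
\[
\sigma(a)=\sum_{v\in V}a_v\sigma_v,\qquad C=\{a:\sigma(a)=0\}.
\]
Every element of $\{0,1\}^U$ extends to exactly one codeword. We allow $\rho=0$, in which case every word is a codeword.

\begin{re}\label{orders}
The syndrome is readable in every order, since $2^\rho=n^{O(1)}$. Each $q_i$ is readable in an order of its own. Indeed, list the components of $(V,E_i)$ one after another, each along its path or cycle. It suffices to store the previous bit, the first bit of the current component, and the count so far. This takes $O(n)$ states.
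\end{re}

\subsection{A lower bound for fewer than $r$ readings}
We include the short proof of the following lemma.

\begin{lem}[Kaibel and Weltge \cite{kw}]\label{kw}
Let $\mathcal S$ be a set of pairs $(X,Y)$ of disjoint subsets of $\{1,\dots,k\}$. Suppose that $|X\cap Y'|\ne1$ for all $(X,Y),(X',Y')\in\mathcal S$. Then $|\mathcal S|\le2^k$.
\end{lem}
\begin{proof}
The case $k=0$ is clear. Delete the element $k$ from the pairs with $k\notin Y$ to obtain $\mathcal S_1$, and from the pairs with $k\notin X$ to obtain $\mathcal S_2$. Both sets satisfy the hypothesis for $k-1$. A pair $(X,Y)$ avoiding $k$ has three lifts, namely $(X,Y)$, $(X\cup\{k\},Y)$ and $(X,Y\cup\{k\})$. The last two cannot both lie in $\mathcal S$. If two lifts lie in $\mathcal S$, one of them is therefore $(X,Y)$, which then belongs to both $\mathcal S_1$ and $\mathcal S_2$. Hence $|\mathcal S|\le|\mathcal S_1|+|\mathcal S_2|\le2^k$.
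\end{proof}

\begin{lem}\label{small}
Let $B\subseteq\{0,1\}^U$ be a box on sets $U_1,\dots,U_t$ of size at most $\theta m$, with each vertex in at most $r-1$ of them. Suppose that $q(a)\ne1$ for all $a\in B$. Then the proportion of independent sets of $\Gamma$ that lie in $B$ is at most
\[
\left(1-\tfrac13\,4^{-D}\right)^{\eta m/(2^{t+1}D^3)}.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{graphs}$(b)$, $\sum_i e(U_i)\le(D/2-\eta)m$. Hence at least $\eta m$ edges lie inside no $U_i$. Write $I(u)=\{i:u\in U_i\}$, and orient each of these edges. For some $I\subseteq\{1,\dots,t\}$, at least $\eta m/2^t$ of them are edges $uv$ with $I(u)=I$, and so with $I(v)\cap I=\emptyset$.

The closed neighbourhood of an edge meets those of at most $2D^3$ edges, itself included. We may therefore choose, among the edges just found, edges $u_1v_1,\dots,u_kv_k$ with pairwise disjoint closed neighbourhoods, where $k\ge\eta m/(2^{t+1}D^3)$. Let $N_j$ be the set of neighbours of $u_j$ or $v_j$ other than $u_j$ and $v_j$. Then $|N_j|\le2D$.

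Given an independent set $a$, call $j$ \emph{free} if $a$ vanishes on $N_j$, and let $\varphi(a)$ be the number of free indices. Put two independent sets in the same class if they have the same free indices and agree outside the corresponding edges. Consider a class with $\varphi$ free indices. Keep its values outside the free edges, and let the remaining $2\varphi$ bits vary arbitrarily. On these words
\[
q(a)=\sum_{j\text{ free}}a_{u_j}a_{v_j}.
\]
Thus the class has $3^\varphi$ elements. The conditions defining $B$ with $i\in I$ involve none of the $v_j$, and those with $i\notin I$ involve none of the $u_j$. So $B$ restricts to a Cartesian product of a set of values of $(a_{u_j})$ and a set of values of $(a_{v_j})$. As $q\ne1$ on $B$, Lemma~\ref{kw} shows that $B$ contains at most $2^\varphi$ elements of the class. The proportion to be estimated is therefore at most $\mathbb E\,(2/3)^{\varphi(a)}$, for a uniformly random independent set $a$.

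Setting the bits in $N_j$ to zero preserves independence, makes $j$ free, and does not affect the freeness of any other index. This map is at most $4^D$ to one. Hence, given which of $1,\dots,j-1$ are free, the index $j$ is free with probability at least $4^{-D}$. It follows that $\mathbb E\,(2/3)^{\varphi(a)}\le(1-\frac134^{-D})^k$.
\end{proof}

\begin{prop}\label{lower}
Let $1\le d<r$, and let $g$ be a $d$-balanced polynomial with non-negative coefficients. Suppose that $A(g)$ contains every codeword with $q=0$ and no codeword with $q=1$. Then $\mon(g)\ge2^{\Omega(n)}$.
\end{prop}
\begin{proof}
Let $s=\mon(g)$, and apply Lemma~\ref{boxes} with $b=\theta m$. Then $t\le1+4r/\theta$ is bounded. Consider one of the boxes, on sets $V_i$. Choose a partition of $V$ into parts $V_i'\subseteq V_i$. Sort the codewords of the box according to the partial syndromes $\sum_{v\in V_i'}a_v\sigma_v$ and the restriction $a|_R$. There are at most $2^{\rho(t+1)}$ possibilities.

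Prescribing the $i$-th partial syndrome is a condition on $a|_{V_i}$. Prescribing all of them, with sum zero, forces $a$ to be a codeword. Hence each of the resulting sets, restricted to $U$, is a box on the sets $V_i\cap U$, and $q\ne1$ on it. Every independent set extends to a codeword, so these boxes cover all independent sets. By Lemma~\ref{small},
\[
t(st)^t\,2^{\rho(t+1)}\ge2^{\Omega(m)}.
\]
Since $t=O(1)$ and $\rho=O(\log m)$, the result follows.
\end{proof}

Note that Proposition~\ref{lower} makes no assumption about words outside the code.

\section{Main Theorem}\label{sec:main}

We now specify the code. Put $L=4r^2$, and let $\rho$ be the least integer with $2^\rho>(2m)^{2L}$. Following the greedy construction of Gilbert and Varshamov, start with the standard basis on $R$. For each $v\in U$ in turn, let $\sigma_v$ be the lexicographically first vector that is not a sum of fewer than $2L$ earlier vectors. At most $n^{2L}<2^\rho$ vectors are excluded, so this is possible. Any $2L$ of the vectors are linearly independent, and hence
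\begin{equation}\label{distance}
\text{distinct codewords differ in more than $2L$ positions.}
\end{equation}
Put $K=4\big((2r)!\,4^rn\big)^L(2rn)^{4r}$, which is polynomial in $n$, and define
\begin{equation}\label{f}
f=\sum_{a\in C}\big(1-q(a)\big)^2x^a+K\sum_{a\notin C}x^a.
\end{equation}

Let $r\le d<2r$. An \emph{array} is a $d$-tuple of words $\alpha=(a^1,\dots,a^d)$. We view it as a matrix with rows $a^t$ and with columns indexed by $V$, taken in a fixed order. Its monomial is $x^\alpha=x^{a^1}\cdots x^{a^d}$. Automata read arrays column by column in this fixed order. An array is \emph{wide} if it has at least $L$ non-constant columns, and \emph{narrow} otherwise. It is \emph{clean} if none of its rows is a codeword.

\begin{ex}
Permuting the entries of a column preserves both the monomial and the set of non-constant columns. For instance,
\[
\begin{pmatrix}1&0&1\\1&1&0\end{pmatrix}\quad\text{and}\quad
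\begin{pmatrix}1&1&1\\1&0&0\end{pmatrix}
\]
both have the monomial $x_{1,1}^2\,x_{2,0}x_{2,1}\,x_{3,0}x_{3,1}$, although they have no row in common.
\end{ex}

The following lemma uses such permutations to spread the weight of the clean wide arrays over all wide arrays.

\begin{lem}\label{spread}
There is a readable function $p$ on arrays such that $p(\alpha)\ge1/2$ and $Kp(\alpha)\in\mathbb Z$ for every wide $\alpha$, and
\[
\sum_{\alpha\text{ wide and clean}}x^\alpha=\sum_{\alpha\text{ wide}}p(\alpha)\,x^\alpha.
\]
\end{lem}
\begin{proof}
The group $G=(\mathfrak S_d)^L$ acts on wide arrays, its $i$-th factor permuting the entries of the $i$-th non-constant column. The action preserves monomials. For wide $\alpha$, let $p(\alpha)$ be the probability that $\pi\alpha$ is clean, with $\pi$ uniform in $G$. For narrow $\alpha$ put $p(\alpha)=0$. The identity follows by averaging over $G$, and $Kp(\alpha)$ is an integer because $|G|$ divides $K$.

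As $\pi$ varies, a given row of $\pi\alpha$ changes in only $L$ positions. By \eqref{distance}, at most one of its possible values is a codeword. Its entries in these positions are independent, and each takes a prescribed value with probability at most $1-1/d$. Since $L\ge d^2$,
\[
1-p(\alpha)\le d(1-1/d)^L\le de^{-d}<\tfrac12.
\]

Finally, $p(\alpha)$ is determined by the syndromes of the rows, together with the positions and contents of the first $L$ non-constant columns, or of all of them if there are fewer. An automaton stores these data with at most $2^{\rho d}(2^dn+1)^L=n^{O(1)}$ states.
\end{proof}

The same automaton decides whether an array is wide, and which of its rows are codewords.

\begin{thm}\label{main}
Let $r\ge2$, and let $f$ be the polynomial \eqref{f}. Then

$(a)$ $\mon(f^d)\ge2^{\Omega(n)}$ for $1\le d<r$;

$(b)$ $\mon(f^d)\le n^{O(1)}+O(\log d)$ for $d\ge r$.
\end{thm}
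\begin{proof}
\emph{Part $(a)$.} The set $A(f^d)=A(f)$ consists of all words except the codewords with $q=1$. Apply Proposition~\ref{lower}.

\emph{Part $(b)$.} Every $d\ge r$ has the form $kr+d'$ with $k\ge0$ and $r\le d'<2r$. By repeated squaring of $f^r$, it suffices to treat $r\le d<2r$. Call a polynomial \emph{easy} if it is zero or has a monotone circuit of size $n^{O(1)}$.

Expanding $f^d$ as a sum over arrays gives
\begin{equation}\label{four}
f^d=P_{\rm nar}+Q_{\rm nar}+P_{\rm wide}+Q_{\rm wide}.
\end{equation}
Here $P$ collects the clean arrays, each of which has weight $K^d$, and $Q$ collects the others. The subscripts separate narrow from wide arrays. The polynomial $P_{\rm nar}$ is easy by Lemma~\ref{automaton}.

The rest of the proof has four steps. Claim~1 writes $Q_{\rm nar}$ as a sum over one codeword. In Claim~2 we replace this codeword by $r$ independent ones, which gives an easy polynomial with some extra terms. Claim~3 shows that these extra terms, and also $Q_{\rm wide}$, are short signed sums of readable terms on wide arrays. Claim~4 absorbs these signed sums into $P_{\rm wide}$.

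A \emph{pattern} is an array $\varepsilon=(e^1,\dots,e^d)$ with fewer than $L$ non-zero columns and at least one zero row. Let $z(\varepsilon)\ge1$ be its number of zero rows. There are at most $(4^rn)^L$ patterns.

\medskip\noindent\emph{Claim 1. One has}
\begin{equation}\label{Qnar}
Q_{\rm nar}=\sum_\varepsilon K^{d-z(\varepsilon)}\sum_{b\in C}\big(1-q(b)\big)^{2z(\varepsilon)}\prod_{t=1}^d x^{b+e^t}.
\end{equation}

Two rows of a narrow array differ in fewer than $L$ positions. By \eqref{distance}, all rows of such an array that lie in $C$ are equal to one codeword $b$. Adding $b$ to every row gives a pattern. Conversely, for a pattern $\varepsilon$ and $b\in C$, the array $(b+e^1,\dots,b+e^d)$ is narrow, and its $t$-th row is a codeword exactly when $e^t=0$. This is a bijection between the pairs $(\varepsilon,b)$ and the narrow arrays that are not clean. It gives \eqref{Qnar}.

\medskip
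For $\mathbf b=(b^1,\dots,b^r)\in C^r$, put $b^t=b^r$ for $r<t\le d$. Define
\begin{equation}\label{Qtilde}
\widetilde Q=\sum_\varepsilon K^{d-z(\varepsilon)}\sum_{\mathbf b\in C^r}
\Big(1-\sum_{i=1}^r q_i(b^i)\Big)^{2z(\varepsilon)}\prod_{t=1}^d x^{b^t+e^t}.
\end{equation}

\noindent\emph{Claim 2. The polynomial $\widetilde Q$ is easy.}

For a pattern $\varepsilon$, and for $1\le i\le r$ and $0\le k\le n$, let
\[
G_{\varepsilon,i,k}=\sum_{\substack{b\in C\\ q_i(b)=k}}\ \prod_{\substack{1\le t\le d\\ \min(t,r)=i}}x^{b+e^t}.
\]
It is easy by Lemma~\ref{automaton}, applied in the order which Remark~\ref{orders} provides for $q_i$. Now
\[
\widetilde Q=\sum_\varepsilon\sum_{k_1,\dots,k_r}
K^{d-z(\varepsilon)}(1-k_1-\dots-k_r)^{2z(\varepsilon)}\prod_{i=1}^rG_{\varepsilon,i,k_i}.
\]
This sum has $n^{O(1)}$ terms, and its scalars are non-negative integers.

\medskip\noindent\emph{Claim 3. There are integers $c_j$ with $|c_j|\le K^{d-1}$ and readable functions $\tau_j$ with values in $\{0,1\}$, indexed by a set $J$ with $|J|\le K/2$, such that}
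\begin{equation}\label{signed}
Q_{\rm wide}-(\widetilde Q-Q_{\rm nar})=\sum_{j\in J}c_j\sum_{\alpha\text{ wide}}\tau_j(\alpha)\,x^\alpha.
\end{equation}

Consider a term of \eqref{Qtilde}, with its array $\alpha=(b^1+e^1,\dots,b^d+e^d)$. If $b^1=\dots=b^r$, then $\alpha$ is narrow, and these terms add up to \eqref{Qnar}. Otherwise two of the $b^i$ differ in more than $2L$ positions. In more than $L$ of these positions the column of $\varepsilon$ is zero, so $\alpha$ is wide. For a fixed $\varepsilon$, the array $\alpha=(a^1,\dots,a^d)$ determines $\mathbf b$. Therefore
\begin{equation}\label{excess}
\widetilde Q-Q_{\rm nar}=\sum_\varepsilon K^{d-z(\varepsilon)}\sum_{\alpha\text{ wide}}
\chi_\varepsilon(\alpha)\Big(1-\sum_{i=1}^r q_i(a^i+e^i)\Big)^{2z(\varepsilon)}x^\alpha.
\end{equation}
Here $\chi_\varepsilon$ is the indicator of the conditions $a^t+e^t\in C$ for all $t$, and $a^t+e^t=a^r+e^r$ for $t\ge r$. It is readable, since the first conditions depend only on syndromes and the others are checked column by column.

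Similarly, for $S\subseteq\{1,\dots,d\}$, let $\chi_S$ be the readable indicator of the condition $\{t:a^t\in C\}=S$. Then
\begin{equation}\label{Qwide}
Q_{\rm wide}=\sum_{S\ne\emptyset}K^{d-|S|}\sum_{\alpha\text{ wide}}
\chi_S(\alpha)\prod_{t\in S}\big(1-q(a^t)\big)^2\,x^\alpha.
\end{equation}

In \eqref{excess} and \eqref{Qwide}, each indicator is multiplied by at most $2d$ factors, and each factor is a signed sum of $|E|+1\le2rn$ terms. Multiply out, without collecting like terms. We obtain at most $(2rn)^{4r}$ terms. Up to sign, each is a product of entries of $\alpha$ and complemented entries of $\alpha$. Such a product takes values in $\{0,1\}$ and is read by an automaton with two states, in any order. Its product with $\chi_\varepsilon$ or $\chi_S$ is one of the functions $\tau_j$. The corresponding coefficient has absolute value at most $K^{d-1}$, because $z(\varepsilon)\ge1$ and $|S|\ge1$. Finally,
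\[
|J|\le\big((4^rn)^L+4^r\big)(2rn)^{4r}\le K/2.
\]

\noindent\emph{Claim 4. The polynomial $H=P_{\rm wide}+Q_{\rm wide}-(\widetilde Q-Q_{\rm nar})$ is easy.}

By Lemma~\ref{spread} and \eqref{signed},
\[
H=\sum_{\alpha\text{ wide}}K^{d-1}\big(Kp(\alpha)-|J|\big)x^\alpha
+\sum_{j\in J}\ \sum_{\alpha\text{ wide}}\big(K^{d-1}+c_j\tau_j(\alpha)\big)x^\alpha.
\]
In each of these $|J|+1$ sums over arrays, the weight is a readable function with non-negative integer values. The bound on the number of states does not depend on $j$. Hence each sum is easy by Lemma~\ref{automaton}, and so is $H$.

\medskip
By \eqref{four}, $f^d=P_{\rm nar}+\widetilde Q+H$, a sum of three easy polynomials.
\end{proof}

\begin{cor}\label{root}
There is an explicit family of multilinear polynomials $f$ of degree $n$ in $2n$ variables, with non-negative integer coefficients, such that $\mon(f)\ge2^{\Omega(n)}$ and $\mon(f^2)\le n^{O(1)}$. In particular, the monotone complexity of a non-negative factor of $g$ is not bounded by any polynomial in $\mon(g)$, the degree of $g$ and the number of variables.
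\end{cor}
\begin{proof}
Take $r=2$. The graph and the code are constructed in polynomial time, and so is each coefficient of $f$.
\end{proof}

\section{Tropical circuits and Newton polytopes}\label{sec:trop}

A \emph{tropical circuit} has real variables and real constants as inputs, and gates $\max$ and $+$ with two arguments. For a non-zero polynomial $g$ with non-negative coefficients, put
\[
T_g(w)=\max\{\langle\mu,w\rangle:\ \mu\text{ is an exponent vector of }g\}.
\]
This is the support function of the Newton polytope of $g$, and $T_{g^d}=d\,T_g$. The correspondence below goes back to Jerrum and Snir \cite{js}; see also \cite{jukna}.

\begin{lem}\label{transfer}
Let $g$ be a non-zero homogeneous polynomial with non-negative coefficients.

$(a)$ The function $T_g$ has a tropical circuit of size at most $\mon(g)$.

$(b)$ If a tropical circuit of size $s$ computes $T_g(w)$ for all $w\ge0$, then some polynomial $g'$ with the same Newton polytope as $g$ has $\mon(g')\le s$.
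\end{lem}
\begin{proof}
$(a)$ Replace sums by maxima, products by sums, and scalars by $0$.

$(b)$ Evaluate the circuit at $\lambda w$, divide by $\lambda$, and let $\lambda\to\infty$. This shows that all constants may be replaced by $0$. Reversing the substitution in $(a)$, with $1$ in place of $0$, gives a monotone circuit for a polynomial $g''$ with $T_{g''}=T_g$ on non-negative vectors. Let $g'$ be the homogeneous part of $g''$ of highest degree. It is computed by discarding, at every sum of two polynomials of different degrees, the one of lower degree. So $\mon(g')\le s$. For any real $w$ and all large $\lambda$,
\[
T_{g'}(w)+\lambda\deg g'=T_{g''}(w+\lambda\mathbf 1)=T_g(w)+\lambda\deg g.
\]
Hence $T_{g'}=T_g$ everywhere, and the two Newton polytopes coincide.
\end{proof}

\section{Exponential savings from a single division}\label{sec:div}

\subsection{Division by a scalar in tropical circuits}
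Let $f$ be the polynomial \eqref{f}. The function
\[
T_f(w)=\max_{a\in A(f)}\ \sum_{v\in V}w_{v,a_v}
\]
is the value of a $0/1$ optimisation problem. It asks for a heaviest word, the only forbidden words being the codewords that span exactly one edge of $\Gamma$.

\begin{thm}\label{tropical}
Let $r\ge2$.
\begin{enumerate}
\item For $1\le d<r$, every tropical circuit computing $d\,T_f$, even on non-negative weights only, has size $2^{\Omega(n)}$.
\item The function $r\,T_f$ has a tropical circuit of size $n^{O(1)}$, valid for all real weights.
\end{enumerate}
Thus $T_f$ requires tropical circuits of exponential size, but is computed by a tropical circuit of polynomial size followed by one multiplication by $1/r$.
\end{thm}
\begin{proof}
1. Let a circuit of size $s$ compute $d\,T_f=T_{f^d}$ on non-negative weights. Lemma~\ref{transfer}$(b)$ gives a polynomial $g'$ with $\mon(g')\le s$ and with the Newton polytope of $f^d$. This polytope lies in the product $\Pi$ of the segments $\{\mu_{v,0}+\mu_{v,1}=d,\ \mu_{v,0},\mu_{v,1}\ge0\}$, so $g'$ is $d$-balanced. The exponent vector of $(x^a)^d$ is a vertex of $\Pi$. It therefore lies in the convex hull of a subset of $\Pi$ only if it belongs to that subset. Hence $A(g')=A(f^d)=A(f)$, and Proposition~\ref{lower} applies.

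2. This follows from Theorem~\ref{main}$(b)$ and Lemma~\ref{transfer}$(a)$.
\end{proof}

For $r=2$ this gives an explicit function on which the scalar gates of \cite{hs} save an exponential factor.

\subsection{Division by linear binomials in monotone circuits}
If one asks only for a hard factor, rather than a hard root, the code is not needed and the circuit is much smaller. Take $r=2$ and $\rho=0$, so that $V=U$ is the vertex set of a cubic expander. Put
\[
\ell_v=x_{v,0}+x_{v,1},\qquad h=\sum_{a\in\{0,1\}^V}\big(1-q(a)\big)^2x^a.
\]

\begin{thm}\label{linear}
One has $\mon(h)\ge2^{\Omega(n)}$ and $\mon\big(h\prod_{v\in V}\ell_v\big)=O(n^2)$.
\end{thm}
\begin{proof}
The lower bound is Proposition~\ref{lower} with $d=1$. For the upper bound, put $G_{i,k}=\sum_{q_i(a)=k}x^a$. We show that
\begin{align}
h\prod_{v\in V}\ell_v={}&\sum_{j,k}(1-j-k)^2\,G_{1,j}\,G_{2,k}\nonumber\\
&+2\sum_{(u,v,v')}x_{u,0}\,x_{u,1}\;x_{v,1}\ell_v\;x_{v',1}\ell_{v'}\prod_{y\ne u,v,v'}\ell_y^2,\label{identity}
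\end{align}
where the last sum runs over the triples with $uv\in E_1$ and $uv'\in E_2$.

It suffices to check this for positive values of the variables. Let $a$ and $b$ be independent random words with independent bits, the bit at $v$ being $1$ with probability $z_v=x_{v,1}/\ell_v$. After division by $\prod_v\ell_v^2$, the left side of \eqref{identity} minus the first sum becomes
\[
\mathbb E\big(1-q_1(a)-q_2(a)\big)^2-\mathbb E\big(1-q_1(a)-q_2(b)\big)^2
=2\operatorname{Cov}\big(q_1(a),q_2(a)\big).
\]
Disjoint edges contribute nothing to this covariance. Two edges $uv\in E_1$ and $uv'\in E_2$ contribute $z_u(1-z_u)z_vz_{v'}$. This proves \eqref{identity}.

By Remark~\ref{orders} and Lemma~\ref{automaton}, all the $G_{i,k}$ together cost $O(n^2)$ gates. The first sum in \eqref{identity} has $O(n^2)$ terms. The second has $O(n)$ terms, each costing $O(n)$ gates.
\end{proof}

\begin{ex}
Identity \eqref{identity} holds for any two disjoint edge sets. For $V=\{u,v,v'\}$, $E_1=\{uv\}$ and $E_2=\{uv'\}$, one has
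\[
h=x_{u,0}\,\ell_v\ell_{v'}+x_{u,1}\,(x_{v,0}x_{v',0}+x_{v,1}x_{v',1}).
\]
Set all variables equal to $1$. The left side of \eqref{identity} is $6\cdot8=48$. On the right, $G_{i,0}=6$ and $G_{i,1}=2$, so the first sum is $36+4=40$, and the correction term is $8$.
\end{ex}

\end{document}
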